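\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\newtheorem{obs}[equation]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[equation]{Claim}
\newtheorem{remark}[equation]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tK}{\tilde{K}}
\renewcommand{\le}{\leqslant}
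\renewcommand{\ge}{\geqslant}
\title[Merging, matching, and ergodic hyperfinite decomposition]{Merging, matching, and\\ ergodic hyperfinite decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the ergodic hyperfinite decomposition theorem of Miller and Tserunyan, and hence of their strengthening of Hjorth's theorem on cost attained: an ergodic treeable p.m.p.\ equivalence relation of cost $n \in \N \cup \{\infty\}$ comes from a free action of $\F_n$ with ergodic generators.

The hard part of the earlier proofs is finding the first ergodic hyperfinite factor. We obtain it, in the strong form of Tucker-Drob's theorem, by a greedy procedure: merge adjacent finite classes for as long as the means of a given function over them differ by more than $\e$. The Pythagorean theorem in $L^2$ shows that the classes stay finite. The other factors are built by matching classes across a median.
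\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a standard probability space $(X,\mu)$. The \emph{cost} of a locally countable probability-measure-preserving (p.m.p.) Borel graph $G$ on $X$ is half of its average degree,
\[
C_\mu(G) := \frac12 \int_X \deg_G \, d\mu,
\]
and the \emph{cost} $c_\mu(E)$ of a p.m.p.\ countable Borel equivalence relation $E$ is the infimum of the costs of its Borel graphings \cite{Lev}. Gaboriau \cite{Gab} showed that every treeing attains this infimum, so free p.m.p.\ actions of the free group $\F_n$ have cost $n$. In the other direction, Hjorth \cite{Hjo} showed that every ergodic treeable relation of cost $n$ comes from such an action. Miller and Tserunyan improved this as follows \cite[Theorem 1.3]{MT}.

\begin{theorem}[Miller--Tserunyan; ergodic generators]\label{thm:generators}
Every ergodic treeable p.m.p.\ countable Borel equivalence relation of cost $n \in \N \cup \{\infty\}$ is, off a null set, the orbit relation of a free p.m.p.\ action of $\F_n$ in which all $n$ standard generators are ergodic transformations.
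\end{theorem}

They deduce it from their main result \cite[Theorem 6.14]{MT}, which applies to all graphings, acyclic or not. Its statement involves \emph{edge sliding}, that is, moving the endpoints of some edges along paths formed by other edges. We recall the definition in Section~\ref{sec:sliding}.

\begin{theorem}[Miller--Tserunyan; ergodic hyperfinite decomposition]\label{thm:main}
Let $G$ be a Borel graphing of an ergodic p.m.p.\ countable Borel equivalence relation $E$. There are a Borel well-iterated edge slide $\tG$ of $G$, an $N \in \N \cup \{\infty\}$ with $N \le C_\mu(G)$, and Borel equivalence relations $E_n$, for $n \in \N$ with $n \le N$, such that off a null set:
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:join} $E = \bigvee_n E_n$, and $E_n \cap \bigvee_{k<n} E_k = \Id_X$ for each $n \ge 1$;
\item\label{it:graphs} $\tG \cap E_n$ is a graphing of $E_n$ for each $n$;
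\item\label{it:erg} $E_n$ is ergodic and hyperfinite for each $n < N$, and $E_N$ is finite if $N < \infty$.
\end{enumerate}
\end{theorem}

In particular, the graphs $\tG \cap E_n$ partition a spanning subgraph of $\tG$, which is the formulation in \cite[Theorem 1.4]{MT}. These theorems are the starting point of Wr\'obel's proof that all nontrivial elements of $\F_n$ can be made weakly mixing \cite{Wro}, and of Dai's proof that ergodic treeable relations are richly ergodic \cite{Dai}.

Most of the difficulty in Theorem~\ref{thm:main} lies in finding $E_0$. One source for it is the following theorem.

\begin{theorem}[Tucker-Drob]\label{thm:TD}
Every ergodic locally countable p.m.p.\ Borel graph contains a Borel subgraph that is ergodic and hyperfinite.
\end{theorem}

We know of three earlier ways to get $E_0$. Tucker-Drob's unpublished proof of Theorem~\ref{thm:TD}, described in \cite{MT,Tse}, rests on the indistinguishability of trees in the wired uniform spanning forest \cite{HN}. Miller and Tserunyan prove a weaker statement, in which the graph may first be slid, by means of packed families of finite sets, asymptotic means, finitizing cuts, and shortcutting \cite[Sections 4 and 7--11]{MT}. Tserunyan \cite{Tse} later developed the first three of these tools into a proof of Theorem~\ref{thm:TD} itself, valid also for quasi-invariant measures.

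Here we prove all three theorems without any of these tools. Beyond Hilbert space geometry, the proofs of Theorems~\ref{thm:main} and~\ref{thm:TD} use only the textbook facts listed in Section~\ref{sec:prelim}. We also recover the decomposition over a prescribed ergodic base (Theorem~\ref{thm:base}) and the version of Theorem~\ref{thm:generators} for noninteger cost (Corollary~\ref{cor:free}). The measure-free aperiodic decomposition \cite[Theorem 1.2]{MT} is a separate result, which we neither use nor reprove.

\subsection*{Discussion of the proof}

Each ergodic factor is an increasing union of finite equivalence relations, chosen so that the class means of every function $f$ in a dense subset of $L^2$ tend to a constant.

For the first factor, the arguments of \cite{MT,Tse} look for finite connected sets whose means lie in a prescribed interval. We only ask that \emph{adjacent} classes have means within $\e$ of each other, which is enough to give an invariant, hence constant, limit. This local requirement can be enforced greedily, by merging pairs of classes that violate it. The only issue is whether the classes stay finite. In each merger the mean seen by the points of the smaller class jumps by more than $\e/2$, and these jumps are square-summable. So almost every point is on the smaller side only finitely often, and in the presence of an invariant probability measure this forces its class to stop growing.

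For the later factors, an ergodic base is available, so unused edges can be slid to any position we like. Given classes of size $2^k$, we use such edges to match the classes whose mean is below the median with those whose mean is above it. Any such matching halves the oscillation of the means.

The overall plan is that of \cite{MT}: find an ergodic base, slide edges along it, and shrink the oscillation of one test function at a time. The use of smoothness to keep an increasing union finite also appears in \cite[Section 4]{MT}. Cutting and regluing a graphing along an ergodic subrelation is a standard device in the theory of cost, and dyadic constructions of hyperfinite relations go back to Dye \cite{Dye}. Our finiteness proof combines two familiar ideas: the energy increment, as in Szemer\'edi's regularity lemma \cite{Sze}, and the union-by-size rule for merging disjoint sets (see \cite{Tar}). What we believe to be new is the merging lemma (Lemma~\ref{lem:merge}), together with the use of median matchings in Lemma~\ref{lem:factor}.

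\subsection*{Organization}

Section~\ref{sec:prelim} fixes terminology and lists the facts we quote. Section~\ref{sec:sliding} treats the one kind of edge sliding that we need. In Section~\ref{sec:decomp} we derive Theorems~\ref{thm:main} and~\ref{thm:generators} from Theorem~\ref{thm:TD}. The latter is proved in Section~\ref{sec:TD}, which can be read directly after Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

If $\mu$ has an atom, then an ergodic p.m.p.\ relation has a finite conull class, and the theorems above are trivial (with $n = N = 0$). We therefore assume that $\mu$ is nonatomic.

From now on, $E$ is an ergodic p.m.p.\ countable Borel equivalence relation on $(X,\mu)$, and all graphs and equivalence relations are Borel subsets of $E$. The objects we construct are Borel by the Luzin--Novikov theorem. The $E$-saturation of a null set is null, so we may discard $E$-invariant null sets countably many times, and we do so without comment. On the discarded set, no edge is moved and the relations we build are taken to be equality. We also fix a Borel linear order on $X$.

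\subsection{Equivalence relations}

An equivalence relation is \emph{finite} if all its classes are finite, and \emph{hyperfinite} if it is the union of an increasing sequence of finite Borel equivalence relations. We write $\Id_X$ for equality and $\vee$ for the join. A \emph{transversal} is a set meeting each class exactly once. For a finite relation, the least points of the classes form a Borel transversal.

If $Y$ is a Borel transversal for $F$, then the invariance of $\mu$ gives
\begin{equation}\label{eq:transport}
\int_X h \, d\mu = \int_Y \sum_{x \in [y]_F} h(x) \, d\mu(y)
\end{equation}
for every nonnegative or integrable Borel function $h$. The case $h = 1$ yields:

\begin{obs}\label{obs:finite}
If $F$ has a Borel transversal, then a.e.\ $F$-class is finite.
\end{obs}

\begin{fact}[{see \cite[Lemma 7.10]{KM}}]\label{fact:equi}
If $R$ is an ergodic equivalence relation and $A,B$ are Borel sets of equal measure, then, modulo null sets, there is a Borel bijection $A \to B$ whose graph lies in $R$.
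\end{fact}

\subsection{Graphs}

A \emph{graph} is a symmetric irreflexive subset of $X^2$. (Loops are allowed in \cite{MT}, but they are never moved and can be ignored.) The connectedness relation of a graph $G$ is denoted by $E_G$, and $G$ is called \emph{ergodic} or \emph{hyperfinite} if $E_G$ is. We call $G$ a \emph{graphing} of $E_G$, and a \emph{treeing} if it is also acyclic. As in \cite{MT}, $G$ \emph{supergraphs} $F$ if $G \cap F$ is a graphing of $F$. A \emph{matching} is a graph in which all degrees are at most $1$.

\begin{fact}[{Feldman--Moore \cite{FM}; see \cite[Theorem 1.3]{KM}}]\label{fact:FM}
Every locally countable Borel graph is a countable disjoint union of Borel matchings.
\end{fact}

Go through these matchings in order, keeping each edge that shares no vertex with an edge kept earlier. This shows that every such graph contains a Borel \emph{maximal} matching. Fact~\ref{fact:FM} also shows that $C_\mu$ is a $\sigma$-finite nonatomic measure on the subgraphs of a given graph.

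\begin{fact}[Levitt \cite{Lev}]\label{fact:Levitt}
A p.m.p.\ graph whose components are a.e.\ infinite has cost at least $1$. In particular, this holds for ergodic graphs.
\end{fact}

\subsection{Means}

For an equivalence relation $F$, let $P_F$ be the orthogonal projection of the real Hilbert space $L^2(X,\mu)$ onto the subspace of $F$-invariant functions. If $F$ is finite, then \eqref{eq:transport} shows that $P_F f(x)$ is the mean of $f$ over $[x]_F$, and we always use this version of $P_F f$. If $F \subseteq F'$, then $P_{F'} = P_{F'} P_F$.

Fix a countable dense set $\DC \subseteq L^2(X,\mu)$ of bounded Borel functions, and a sequence $(f_k)_{k \in \N}$ in $\DC$ that lists each member of $\DC$ infinitely often.

\begin{obs}\label{obs:limit}
Let $F$ be the union of an increasing sequence $(F_k)$ of equivalence relations. Then $P_{F_k} f \to P_F f$ in $L^2$ for all $f$. If this limit is constant for all $f \in \DC$, then $F$ is ergodic.
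\end{obs}

\begin{proof}
The ranges of the $P_{F_k}$ decrease, and their intersection is the range of $P_F$, which gives the convergence. If $P_F(\DC)$ consists of constants, then by density so does the range of $P_F$.
\end{proof}

\section{Edge sliding}\label{sec:sliding}

\subsection{Sliding along an equivalence relation}

\begin{defn}
Let $R$ be an equivalence relation and $K$ a graph disjoint from $R$. A \emph{sliding of $K$ along $R$} is a Borel map $\sigma : X^2 \to X^2$ that commutes with the flip $(x,y) \mapsto (y,x)$, is the identity off $K$, and satisfies $\sigma(x,y) \in [x]_R \times [y]_R$.
\end{defn}

An edge and its image join the same two $R$-classes, so
\begin{equation}\label{eq:slide}
\sigma(K) \cap R = \emptyset
\qquad\text{and}\qquad
R \vee E_{\sigma(K)} = R \vee E_K .
\end{equation}

\begin{lemma}[Sliding into a matching]\label{lem:matching}
Let $R$ be ergodic, let $K$ be a graph disjoint from $R$, and let $A,B$ be disjoint Borel sets with $C_\mu(K) \le \mu(A) = \mu(B)$. There is a sliding $\sigma$ of $K$ along $R$ such that $\sigma(K)$ is a matching whose edges join $A$ to $B$. If $C_\mu(K) = \mu(A)$, this matching covers $A \cup B$.
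\end{lemma}

\begin{proof}
Split $K$ into matchings by Fact~\ref{fact:FM}, and orient each edge using the linear order. This gives Borel bijections $\varphi_i : C_i \to D_i$ such that the pairs $(x, \varphi_i(x))$ list each edge of $K$ exactly once up to the flip. Then $\mu(C_i) = \mu(D_i)$ and $\sum_i \mu(C_i) = C_\mu(K)$. Choose pairwise disjoint sets $A_i \subseteq A$ and $B_i \subseteq B$ of measure $\mu(C_i)$. Fact~\ref{fact:equi} gives bijections $a_i : C_i \to A_i$ and $b_i : D_i \to B_i$ with graphs in $R$. Let $\sigma$ send $(x,\varphi_i(x))$ to $(a_i(x), b_i(\varphi_i(x)))$, and extend it symmetrically.
\end{proof}

\subsection{Well-iterated edge sliding}

We recall the terminology of \cite[Section 3]{MT}. For symmetric sets $L,K \subseteq X^2$, an \emph{$L$-based edge sliding of $K$} is a map $\sigma : X^2 \to X^2$ that commutes with the flip, moves only edges in $K \setminus L$, and has a \emph{railway}: a graph $L' \subseteq L \cup K$, fixed pointwise by $\sigma$, such that $\sigma$ keeps each endpoint of each edge within its $L'$-component. Such a map preserves the components of $L \cup K$.

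An \emph{$H$-based well-iterated edge sliding of $G$} is the composition of a sequence $(\sigma_\alpha)_{\alpha<\lambda}$ of countable ordinal length with the following property. There are pairwise disjoint graphs $K_\alpha \subseteq G$ such that $\sigma_\alpha$ is an edge sliding of $K_\alpha$ based on the union of $H$ and the image of $\bigcup_{\beta<\alpha} K_\beta$ under the composition of the earlier maps. At limit ordinals, compositions are defined by taking eventual values. The image of $G$ is an \emph{$H$-based well-iterated edge slide} of $G$. When no base is mentioned, $H$ is empty.

All our slides will have the following simple form.

\begin{defn}\label{defn:sequence}
Let $G$ be a graph, $R$ an equivalence relation, and $\lambda$ a countable ordinal. A \emph{sliding sequence for $G$ over $R$} is a sequence $(K_\alpha,\sigma_\alpha)_{\alpha<\lambda}$ in which $\sigma_\alpha$ is a sliding of a graph $K_\alpha \subseteq G \setminus R_\alpha$ along
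\[
R_\alpha := R \vee \bigvee_{\beta<\alpha} E_{K_\beta}.
\]
Its \emph{input} is $K := \bigcup_\alpha K_\alpha$ and its \emph{output} is $\tK := \bigcup_\alpha \sigma_\alpha(K_\alpha)$.
\end{defn}

By \eqref{eq:slide} and induction,
\begin{equation}\label{eq:Ralpha}
R_\alpha = R \vee \bigvee_{\beta<\alpha} E_{\sigma_\beta(K_\beta)} \qquad\text{for all } \alpha \le \lambda .
\end{equation}
In particular, $R_\lambda = R \vee E_K = R \vee E_{\tK}$. Appending a sliding sequence over $R_\lambda$ produces a longer sliding sequence over $R$.

\begin{prop}\label{prop:slide}
In Definition~\ref{defn:sequence}, suppose that $G$ supergraphs $R$. Then $\tG := (G \setminus K) \cup \tK$ is a Borel well-iterated edge slide of $G$, and also an $R$-based one. If $G$ is acyclic, then so is $\tG$.
\end{prop}

\begin{proof}
By \eqref{eq:slide}, both $K_\beta$ and $\sigma_\beta(K_\beta)$ lie in $R_{\beta+1} \setminus R_\beta$, and these differences are pairwise disjoint. So the composition of $(\sigma_\beta)_{\beta<\alpha}$ exists for each $\alpha \le \lambda$: it is the Borel map that agrees with $\sigma_\beta$ on $K_\beta$ for $\beta < \alpha$ and is the identity elsewhere. Let $G_\alpha$ be the image of $G$ under this map, so that $G_\lambda = \tG$. By \eqref{eq:Ralpha},
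\[
L_\alpha := (G \cap R) \cup \bigcup_{\beta<\alpha} \sigma_\beta(K_\beta)
\]
is a graphing of $R_\alpha$. As $\sigma_\alpha$ fixes $R_\alpha$ pointwise, $L_\alpha$ is a railway for $\sigma_\alpha$. Hence $\tG$ is an $R$-based well-iterated edge slide of $G$. To dispense with the base, start the sequence with the identity map, regarded as an edge sliding of $G \cap R$.

Now let $G$ be acyclic. We show by induction that each $G_\alpha$ is acyclic. If $\alpha$ is a limit, every finite subset of $G_\alpha$ lies in an earlier $G_\beta$. For the successor step, note that $G_\alpha$ and $G_{\alpha+1} = \sigma_\alpha(G_\alpha)$ both contain the forest $L_\alpha$. A graph containing $L_\alpha$ is acyclic exactly when the multigraph obtained by contracting the edges of $L_\alpha$ is acyclic. Since $\sigma_\alpha$ keeps endpoints within their $L_\alpha$-components, choosing a preimage of each edge embeds the contraction of $G_{\alpha+1}$ into that of $G_\alpha$.
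\end{proof}

\section{Ergodic hyperfinite decomposition}\label{sec:decomp}

In this section, $G$ is a graphing of $E$. For a bounded function $g$, we write $\inf g$ and $\sup g$ for its essential bounds and put $\osc g := \sup g - \inf g$.

\subsection{Constructing one factor}

The matching $M$ in the next lemma serves only to ensure that infinitely many factors exhaust $E$.

\begin{lemma}[One factor over an ergodic base]\label{lem:factor}
Let $R$ be ergodic and let $M \subseteq G$ be a matching. There is a sliding sequence for $G$ over $R$, with input $K \supseteq M \setminus R$ and output $\tK$, such that $F := E_{\tK}$ satisfies $F \cap R = \Id_X$ and one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:stop} $F$ is finite and $R \vee F = E$;
\item\label{it:go} $F$ is ergodic and hyperfinite, and $C_\mu(K) = 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $(K_k,\sigma_k)$ for $k = 0,1,\dots$ in turn. Let $F_k$ be the connectedness relation of $\bigcup_{j<k} \sigma_j(K_j)$, so that $F_0 = \Id_X$ and $R_k = R \vee F_k$ by \eqref{eq:Ralpha}. At the start of step $k$, we will have $F_k \cap R = \Id_X$, and all $F_k$-classes will have size $2^k$.

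Let $Y$ be a Borel transversal for $F_k$, so $\mu(Y) = 2^{-k}$. Put $g := P_{F_k} f_k$ and let $m$ be a median of $g$ on $Y$. As $\mu$ is nonatomic, we can split $Y$ into sets $A$ and $B$ of measure $2^{-k-1}$ with $g \le m$ on $A$ and $g \ge m$ on $B$.

If $C_\mu(G \setminus R_k) < 2^{-k-1}$, put $K_k := G \setminus R_k$ and declare this step to be the last. Otherwise, choose a graph $K_k \subseteq G \setminus R_k$ of cost exactly $2^{-k-1}$. For $k = 0$ we choose it to contain $M \setminus R$, which has cost at most $1/2$. In either case, let $\sigma_k$ slide $K_k$ along $R_k$ into a matching between $A$ and $B$, as in Lemma~\ref{lem:matching}.

Each $F_{k+1}$-class is either an $F_k$-class or the union of two $F_k$-classes joined by an edge of $\sigma_k(K_k)$. By \eqref{eq:slide}, two such classes lie in different $R_k$-classes, so no point of one is $R$-related to a point of the other. Thus $F_{k+1} \cap R = \Id_X$.

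If this step is the last, then $G \subseteq R_{k+1} = R \vee F_{k+1}$, and \ref{it:stop} holds. Otherwise the matching covers $Y$, so each $F_{k+1}$-class consists of one $F_k$-class meeting $A$ and one meeting $B$. It has size $2^{k+1}$, and the mean of $f_k$ over it lies between $\frac12(\inf g + m)$ and $\frac12(m + \sup g)$. Therefore
\begin{equation}\label{eq:halve}
\osc (P_{F_{k+1}} f_k) \le \tfrac12 \osc (P_{F_k} f_k).
\end{equation}

Suppose that there is no last step. Then $F = \bigcup_k F_k$ is hyperfinite, $F \cap R = \Id_X$, and $C_\mu(K) = \sum_k 2^{-k-1} = 1$. For $f \in \DC$, the numbers $\osc(P_{F_k} f)$ are nonincreasing in $k$, and by \eqref{eq:halve} they are halved infinitely often. So $P_F f$ is constant, and $F$ is ergodic by Observation~\ref{obs:limit}.
\end{proof}

\subsection{The decomposition}

The following is \cite[Theorem 6.13]{MT}, together with the preservation of acyclicity.

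\begin{theorem}[Decomposition over an ergodic base]\label{thm:base}
Let $E_0$ be an ergodic equivalence relation supergraphed by $G$. Then the conclusion of Theorem~\ref{thm:main} holds with this $E_0$, except that $E_0$ is not asserted to be hyperfinite. Moreover, $\tG$ is also an $E_0$-based well-iterated edge slide of $G$, and it is acyclic if $G$ is.
\end{theorem}

\begin{proof}
Write $G$ as a union of matchings $M_1, M_2, \dots$. For $n = 1,2,\dots$, apply Lemma~\ref{lem:factor} to $R := E_0 \vee \dots \vee E_{n-1}$ and $M := M_n$, and let $E_n$ be the resulting relation $F$. If \ref{it:stop} holds at stage $n$, stop and put $N := n$. If this never happens, put $N := \infty$. The sequences obtained concatenate to a sliding sequence for $G$ over $E_0$ of length at most $\omega^2$. Let $\tG$ be the slide given by Proposition~\ref{prop:slide}.

The lemma gives \ref{it:erg} for $n \ge 1$ and the second half of \ref{it:join}. If $N < \infty$, then $E = \bigvee_n E_n$ by \ref{it:stop}. If $N = \infty$, the same equality holds because $M_n \subseteq E_0 \vee \dots \vee E_n$ for all $n \ge 1$. The graph $\tG$ contains $G \cap E_0$ and the output of each stage, which gives \ref{it:graphs}. Finally, the inputs of the stages $1 \le n < N$ are disjoint subgraphs of $G \setminus E_0$, each of cost $1$, and $C_\mu(G \cap E_0) \ge 1$ by Fact~\ref{fact:Levitt}. Hence $N \le C_\mu(G)$.
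\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:TD}, proved in Section~\ref{sec:TD}, gives an ergodic hyperfinite subgraph $H \subseteq G$. Apply Theorem~\ref{thm:base} to $E_0 := E_H$.
\end{proof}

\subsection{Ergodic generators}

Recall that $E = \bigvee_n E_n$ is a \emph{free product} if there is no sequence $x_0, x_1, \dots, x_\ell = x_0$ with $\ell \ge 1$ and $(x_i,x_{i+1}) \in E_{n_i} \setminus \Id_X$, where consecutive indices $n_i$ are distinct. A family of partial Borel automorphisms of $X$ is \emph{free} if no nonempty reduced word in them and their inverses has a fixed point.

To pass from relations to actions we use two classical theorems: every treeing of a p.m.p.\ relation $F$ has cost $c_\mu(F)$ \cite[Th\'eor\`eme IV.1]{Gab}, and every hyperfinite relation is generated by one Borel automorphism \cite[Theorem 5.1]{DJK}. The next statement is \cite[Corollary 6.15]{MT}, and its case $\delta = 0$ gives Theorem~\ref{thm:generators}.

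\begin{cor}\label{cor:free}
Let $N \in \N \cup \{\infty\}$ and $0 \le \delta < 1$, with $\delta = 0$ if $N = \infty$. Modulo null sets, these conditions are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $E$ is treeable and $c_\mu(E) = N + \delta$.
\item $E$ is the free product of $N$ ergodic hyperfinite relations and a finite relation of cost $\delta$.
\item $E$ is generated by a free family consisting of $N$ ergodic automorphisms and one partial automorphism whose domain has measure $\delta$.
\end{enumerate}
\end{cor}

\begin{proof}
A finite relation $F$ is generated by the partial map sending each point to the next one in its class. This map defines a treeing of $F$, so its domain has measure $c_\mu(F)$. The domain misses a transversal, so $c_\mu(F) < 1$.

(2)$\Rightarrow$(3): Take this map for the finite factor and a generating automorphism for each ergodic factor. Off a null set, none of these maps has a periodic point, so the freeness of the product makes the family free.

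(3)$\Rightarrow$(1): The family defines a treeing of $E$ of cost $N + \delta$.

(1)$\Rightarrow$(2): Carry out the proof of Theorem~\ref{thm:main} for a treeing $G$ of $E$, so that $\tG$ is acyclic. The graphings $\tG \cap E_n$ of the relations $E_n$ are pairwise disjoint. Given a sequence $x_0,\dots,x_\ell = x_0$ as above, the simple paths from $x_i$ to $x_{i+1}$ in $\tG \cap E_{n_i}$ would concatenate to a nontrivial walk in $\tG$ from $x_0$ to itself that never backtracks, which is impossible. So the product is free, and (2) holds for some parameters $N'$ and $\delta' < 1$, with $\delta' = 0$ if $N' = \infty$. The implications already proved give $N' + \delta' = c_\mu(E) = N + \delta$, whence $N' = N$ and $\delta' = \delta$.
\end{proof}

\section{Ergodic hyperfinite subgraphs}\label{sec:TD}

It remains to prove Theorem~\ref{thm:TD}. Let $G$ be a graphing of $E$.

\subsection{The merging step}

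\begin{lemma}[Merging]\label{lem:merge}
Let $F_0$ be a finite equivalence relation supergraphed by $G$, let $f$ be a bounded Borel function, and let $\e > 0$. There is a finite equivalence relation $F \supseteq F_0$ supergraphed by $G$ such that, off a null set,
\[
|P_F f(x) - P_F f(y)| \le \e \qquad\text{for all } (x,y) \in G.
\]
\end{lemma}

\begin{proof}
Write $m(U)$ for the mean of $f$ over a nonempty finite set $U$. Call two disjoint finite sets $U,V$ \emph{discordant} if an edge of $G$ joins them and $|m(U) - m(V)| > \e$.

We define finite equivalence relations $F_0 \subseteq F_1 \subseteq \cdots$ with Borel transversals $Y_0 \supseteq Y_1 \supseteq \cdots$, starting from any Borel transversal $Y_0$ for $F_0$. The point of $Y_n$ in an $F_n$-class is called its \emph{root}. Discordance of $F_n$-classes defines a locally countable Borel graph on $Y_n$. Choose a Borel maximal matching in this graph, and obtain $F_{n+1}$ by merging each matched pair of classes. A merged class keeps the root of the larger of its two parts, with ties broken by the linear order on the roots. Unmatched classes keep their roots. This defines $Y_{n+1}$.

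Put $F := \bigcup_n F_n$. We only merge classes joined by an edge, so $G$ supergraphs each $F_n$, and hence $F$.

\begin{claim}
Almost every $F$-class is finite.
\end{claim}

\begin{proof}[Proof of Claim]
Let $r_n(x)$ be the root of $[x]_{F_n}$ and put $g_n := P_{F_n} f$. If $r_{n+1}(x) \ne r_n(x)$, then $U := [x]_{F_n}$ was merged with a discordant class $V$ with $|V| \ge |U|$, so
\begin{equation}\label{eq:jump}
|g_{n+1}(x) - g_n(x)| = \frac{|V|}{|U| + |V|} \, |m(V) - m(U)| > \frac{\e}{2}.
\end{equation}
On the other hand, $g_{n+1} = P_{F_{n+1}} g_n$, so the Pythagorean theorem gives
\begin{equation}\label{eq:energy}
\int_X \sum_n |g_{n+1} - g_n|^2 \, d\mu
= \sum_n \bigl( \|g_n\|_2^2 - \|g_{n+1}\|_2^2 \bigr)
\le \|f\|_2^2 < \infty .
\end{equation}
Thus, for a.e.\ $x$, the sequence $(r_n(x))_n$ is eventually constant, and its final value is a point of $[x]_F$ that lies in $Y := \bigcap_n Y_n$. Distinct points of $Y$ are not $F_n$-related for any $n$. So $Y$ is a transversal for $F$ off a null set, and Observation~\ref{obs:finite} applies.
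\end{proof}

By the claim, off a null set, each $F$-class is an $F_n$-class for all large $n$, and is therefore unmatched at all late steps. Two discordant $F$-classes would then contradict the maximality of the matching at a late step. So there are none, which is the required inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:TD}}

Start with $F_0 := \Id_X$, and let $F_{k+1}$ be the result of applying Lemma~\ref{lem:merge} to $F_k$, $f_k$, and $\e := 2^{-k}$. Then $F := \bigcup_k F_k$ is hyperfinite, and $H := G \cap F$ is a graphing of $F$.

Fix $f \in \DC$. For the infinitely many $k$ with $f_k = f$, we have
\[
|P_{F_{k+1}} f(x) - P_{F_{k+1}} f(y)| \le 2^{-k} \qquad\text{for all } (x,y) \in G.
\]
Since $P_{F_{k+1}} f \to P_F f$ in $L^2$, the convergence holds a.e.\ along a subsequence of these $k$. Hence, off an $E$-invariant null set, $P_F f(x) = P_F f(y)$ for all $(x,y) \in G$. As $G$ is ergodic, $P_F f$ is constant. By Observation~\ref{obs:limit}, $H$ is ergodic. \qed

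\begin{remark}[Quasi-invariant measures]
Although we do not need it, the same argument gives Tserunyan's extension of Theorem~\ref{thm:TD} to quasi-invariant $\mu$ \cite[Theorem 1.3]{Tse}. In that setting, \eqref{eq:transport} holds with the sum weighted by the Radon--Nikodym cocycle. So if $F$ has a Borel transversal, then a.e.\ $F$-class has finite total weight, and $P_F f$ is the weighted mean.

Replace finite relations by relations with a Borel transversal, and sizes by weights. Continue the merging through the countable ordinals, taking unions at limits. The estimates \eqref{eq:jump} and \eqref{eq:energy} show that a.e.\ point changes its root only finitely often before any countable stage, so the unions have Borel transversals off a null set. The norms $\|g_\alpha\|_2$ cannot strictly decrease uncountably often, so at some stage the matched classes form a null set. By maximality, no discordant pair then remains off a null set. The proof of Theorem~\ref{thm:TD} now goes through unchanged, because an increasing union of a sequence of countable Borel equivalence relations with Borel transversals is hyperfinite \cite[Theorem 5.1]{DJK}.
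\end{remark}

\end{document}
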